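\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[cm]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PG}{\mathrm{PG}}

\title{Latin squares with many subsquares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Latin squares with the greatest possible number of subsquares of order $3$
were studied by van Rees and by Kinyon and Wanless. We consider subsquares of
arbitrary shape and order. We show that there is an absolute constant
$\delta>0$ such that \emph{every} latin square of order at least $2$ occurs
$\Omega(n^{2+\delta})$ times as a subsquare of a suitable latin square of
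order $n$. The construction uses finite quotients of hyperbolic groups.

We also show that (1) for every $m$, the maximum number of subsquares of order
$m$ is $n^{\Theta(\log m)}$, (2) the gap between this exponent and $\log_2m$
is determined, up to constants, by an explicit arithmetic function of $m$, and
(3) van Rees' conjecture holds when the permutations between rows generate a
solvable group.
\end{abstract}

\maketitle

\section{Introduction}

We assume familiarity with latin squares \cite{DK} and, in \S\ref{s:proof},
with complexes of nonpositive curvature \cite{BH}.

The rows, columns and symbols of a latin square $L$ will be called its
\emph{points}. They form disjoint sets $P_1,P_2,P_3$, the three \emph{types}.
A \emph{cell} consists of a row, a column and the symbol found there, so two
points of different types lie in exactly one cell. A \emph{subsquare} is a set
of points that contains a cell and never contains exactly two points of a
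cell. It has equally many points of each type, and that number is its
\emph{order}. A proper subsquare has at most half the order of the square
containing it.

Following \cite{BCW}, let $\zeta(n,m)$ be the largest number of subsquares of
order $m$ in a latin square of order $n$, and let $\zeta^*(n,L)$ be the largest
number of subsquares isotopic to $L$. Asymptotic notation in $n$ refers to
fixed $m$ or $L$. Van Rees \cite{vR} proved that $\zeta(n,3)\leq n^2(n-1)/18$
and conjectured that equality forces $n$ to be a power of $3$. Kinyon and
Wanless \cite{KW} identified the extremal squares with the loops that have
exponent $3$ in all isotopes.

There is only one latin square of order $3$ up to isotopy, and it is the table
of a group. A general square has no algebraic structure to exploit. Browning,
Cameron and Wanless \cite{BCW} proved that
$\zeta^*(n,L)=\Omega(n^{2+\varepsilon})$ for an $\varepsilon\in(0,1)$ depending
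on $L$, and believed their bound to be attained by some squares. Direct powers
of a square of order $m$, for instance, are only guaranteed to give
$\varepsilon=\log_m(1+m^{-2})$, which tends to zero. Our main result is that
the exponent stays away from $2$, however large and irregular $L$ may be.

\begin{theorem}\label{t:main}
There is an absolute constant $\delta>0$ such that
$\zeta^*(n,L)=\Omega(n^{2+\delta})$ for every latin square $L$ of order at
least $2$.
\end{theorem}

Our second result concerns the exponent
\[
\psi(m)=\limsup_{n\to\infty}\frac{\log\zeta(n,m)}{\log n}.
\]
It is shown in \cite{BCW} that $\psi(m)=3$ for $m\in\{2,3,5\}$, that
$\psi(m)=4$ for $m\in\{4,6,9,10\}$, and that $\psi(2^d)=d+2$. The upper bound
$\sqrt{2m}+2$ of \cite{BVW} was improved to $O(\log m)$ in \cite{BSW}; since
each new generator at least doubles a subsquare, $\psi(m)\leq\log_2m+2$. We
know of no published lower bound that tends to infinity through all values of
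$m$. Let $\kappa(m)$ be the largest $K$ for which
\begin{equation}\label{e:kappa}
m=(2^K-1)s+h\qquad\text{for some integers $s\geq1$ and $0\leq h\leq s$.}
\end{equation}

\begin{theorem}\label{t:order}
Let $\theta=3/\log_210=0.903\ldots$. For every $m\geq2$,
\[
\max\bigl\{\lfloor\log_3(m+1)\rfloor,\ \kappa(m)\bigr\}
\ \leq\ \psi(m)\ \leq\ 2+\theta\log_2m+(1-\theta)\kappa(m).
\]
\end{theorem}

Thus $\psi(m)$ has order $\log m$ for all $m$, including primes, and it comes
close to $\log_2m$ only for special $m$ (Corollary~\ref{c:gap}).

The paper is arranged as follows. In \S\ref{s:proof} we reduce the
construction of squares with many subsquares to linear algebra, and prove
Theorem~\ref{t:main}. The one deep ingredient is Wise's theorem on quasiconvex
hierarchies. In \S\ref{s:order} we prove Theorem~\ref{t:order}. In
\S\ref{s:vR} we prove a case of van Rees' conjecture, which we do not settle in
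general.

\section{Proof of the Main Theorem}\label{s:proof}

We need three lemmas. The first is a familiar way of turning a linear
representation into many copies of a configuration; see \cite{KT} for its
entropy version in extremal set theory.

\begin{lemma}\label{l:linear}
Let $V$ be a finite vector space, with a subspace $N_p$ for each point $p$ of
$L$. Suppose that $N_p\cap N_{p'}\subseteq N_{p''}$ whenever $\{p,p',p''\}$ is
a cell. If every $N_p$ has codimension at most $a$, where $a\geq1$, and
$\bigcap_pN_p$ has codimension $b$, then $\zeta^*(n,L)=\Omega(n^{b/a})$.
\end{lemma}

\begin{proof}
Let $L$ have order $m$. Extend scalars to a field of order $q$, chosen as large
as possible subject to $2mq^a\leq n$. Then $q=\Omega(n^{1/a})$. Take the pairs
$(p,v+N_p)$ as new points, with the type of $p$. For each cell $\sigma$ of $L$
and each $v\in V$, take $\{(p,v+N_p):p\in\sigma\}$ as a new cell.

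Two points of a new cell determine $\sigma$, and they determine $v$ modulo
$N_p\cap N_{p'}$. Hence they determine the third point. We therefore have a
partial latin square with at most $mq^a$ points of each type. By Evans'
theorem \cite{Evans} it embeds in a latin square of order $n$, since
$n\geq2mq^a$. For each $v$, the points $(p,v+N_p)$ form a subsquare isotopic to
$L$. Distinct cosets of $\bigcap_pN_p$ give distinct subsquares, so there are
at least $q^b$ of them.
\end{proof}

Next we build a graph that does not depend on $L$. A \emph{template} is a
finite bipartite graph whose vertex classes are a set $W$ of \emph{nodes} and a
set $B=B_1\sqcup B_2\sqcup B_3$ of \emph{blocks}, in which each node has
exactly one neighbour in each $B_i$ and each block has exactly three
neighbours. An edge meeting $B_i$ has \emph{colour} $i$. For $D\subseteq W$,
let $\partial D$ be the set of blocks with neighbours in both $D$ and
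$W\setminus D$. Call $D$ a \emph{half} if distinct blocks of $\partial D$ are
at distance at least $8$. The complement of a half is a half.

\begin{lemma}\label{l:template}
There is a template $\Gamma$ such that
\begin{enumerate}
\item\label{i:conn} $\Gamma-B_i$ is connected for $i=1,2,3$;
\item\label{i:girth} $\Gamma$ has girth at least $14$;
\item\label{i:half} for any two distinct nodes with a common neighbour, some
half contains exactly one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We first arrange (\ref{i:conn}) and (\ref{i:girth}), by the method of Margulis
(see \cite{DSV}). The group $\PSL_2(\Z)\cong\Z_2*\Z_3$ has a subgroup
$\Z_3*\Z_3$ of index $2$. This in turn has a subgroup
$\langle a_1\rangle*\langle a_2\rangle*\langle a_3\rangle\cong\Z_3*\Z_3*\Z_3$
of index $3$. Each nonidentity element of $\PSL_2(\Z)$ remains so modulo all
large primes. So for a large prime $\ell$, the images of the $a_i$ in
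$\PSL_2(\ell)$ satisfy no reduced relation with at most six syllables, and any
two of them generate a subgroup that has more than $60$ elements and is not
metabelian. By Dickson's theorem \cite[\S3.3]{DSV}, such a subgroup is all of
$\PSL_2(\ell)$.

Let $\Gamma_0$ have the elements of $\PSL_2(\ell)$ as nodes and the left cosets
of $\langle a_i\rangle$ as blocks of colour $i$, with adjacency given by
membership. It satisfies (\ref{i:conn}) and (\ref{i:girth}). Each
$\Gamma_0-B_i$ has minimum degree $2$, so it contains a cycle, which uses both
remaining colours. The group is transitive on the edges of each colour, so
every edge of $\Gamma_0-B_i$ lies on a cycle of $\Gamma_0-B_i$.

We now pass to a cover. Orient the edges from nodes to blocks, and assign
distinct odd primes $q_e$ to the edges $e$ of $\Gamma_0$. Since $\ell$ is
large, for each $e$ there is an edge $f$ of another colour whose block is at
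distance at least $8$ from the block of $e$. Define a function $z_e$ from the
edges to $\Z_{q_e}$ by $z_e(e)=1$, $z_e(f)=\lambda\in\{1,2\}$, and $z_e=0$
elsewhere.

We can choose $\lambda$ so that each $\Gamma_0-B_i$ has a cycle on which the
signed sum of $z_e$ is nonzero. Indeed, two of these three graphs contain just
one of $e$ and $f$, and any cycle through that edge will do. In the third, a
cycle through $e$ has sum $\pm1$ or $\pm1\pm\lambda$, which vanishes for at
most one choice of $\lambda$.

Put $Z=\prod_e\Z_{q_e}$ and $z=(z_e)_e$. Let $\Gamma$ have vertices $(v,t)$,
for $v$ in $\Gamma_0$ and $t\in Z$. Join $(w,t)$ to $(b,t+z(wb))$ for each edge
$wb$ of $\Gamma_0$. This is a template covering $\Gamma_0$, so (\ref{i:girth})
holds. The sums of $z$ around the closed walks at a vertex of $\Gamma_0-B_i$
form a subgroup of $Z$ that projects onto every factor. The $q_e$ are distinct
primes, so this subgroup is $Z$. That proves (\ref{i:conn}).

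Finally, let distinct nodes $u,u'$ of $\Gamma$ be adjacent to a block $b$, and
let $e$ be the image of $ub$ in $\Gamma_0$. The image of $u'b$ is neither $e$
nor its companion $f$. Hence $u$ and $u'$ differ in their $\Z_{q_e}$
coordinate. Let $D$ consist of the nodes that agree with $u$ in this
coordinate. Every block of $\partial D$ lies over the block of $e$ or the block
of $f$. Distinct vertices over the same vertex are at distance at least $14$,
and vertices over these two different blocks are at distance at least $8$. So
$D$ is a half, and (\ref{i:half}) holds.
\end{proof}

Fix this template $\Gamma$ once and for all, and let $L$ have order $m\geq2$.
Define a simplicial $2$-complex $X$ with three kinds of vertex:
\begin{itemize}
\item the nodes $w\in W$;
\item the pairs $(b,p)$ with $b\in B_i$ and $p\in P_i$, for $i=1,2,3$;
\item the cells $\sigma$ of $L$.
\end{itemize}
The triangles of $X$ are the sets $\{w,(b,p),\sigma\}$ in which $w$ is adjacent
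to $b$ and $p\in\sigma$. Thus $X$ is connected and is a union of cones over
copies of $\Gamma$, one cone for each cell.

We use the following theorem of Wise \cite[Theorem~13.3]{Wise}, which is also
stated as \cite[Theorem~10.2]{Agol}.

\smallskip

\noindent\emph{Let $\mathcal Q$ be the smallest class containing the trivial
group and every hyperbolic group $G$ of the form $G_1*_CG_2$ or $G_1*_C$, where
$G_1,G_2\in\mathcal Q$ and $C$ is finitely generated and quasiconvex in $G$.
Then every group in $\mathcal Q$ is virtually special, and hence residually
finite.}

\smallskip

Finitely generated free groups lie in $\mathcal Q$. So does any hyperbolic
group that splits as a finite graph of groups with vertex groups in
$\mathcal Q$ and quasiconvex edge groups. To see this, split along one edge at
a time; the intermediate groups are quasiconvex by
\cite[Proposition~1.2]{Bow}. The method of cutting along walls in the next
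proof is also due to Wise, and covers are a standard device for producing such
walls; compare \cite{AO}.

\begin{lemma}\label{l:cover}
The complex $X$ has a connected finite cover of degree at least $2$.
\end{lemma}

\begin{proof}
Make each triangle a hyperbolic triangle with angles $\pi/3$ at $w$, $\pi/2$ at
$(b,p)$ and $\pi/7$ at $\sigma$. The vertex links are as follows.
\begin{itemize}
\item At $w$ the link is the incidence graph of the points and cells of $L$.
Its girth is at least $6$, since two points lie in at most one cell.
\item At $(b,p)$ the link is $K_{3,m}$, which has girth $4$.
\item At $\sigma$ the link is $\Gamma$, which has girth at least $14$.
\end{itemize}
Every cycle in a link therefore has length at least $2\pi$. So $X$ is locally
CAT$(-1)$ \cite[Chapter~II.5]{BH}, and $G=\pi_1X$ is hyperbolic.

Take two cells $\sigma,\sigma'$ in the same row $p$, and two blocks
$b,b'\in B_1$ at distance at least $8$. The cycle
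$\sigma,(b,p),\sigma',(b',p)$ makes an angle of at least $\pi$ at each vertex.
It is a closed local geodesic, so $G$ is nontrivial. It now suffices to show
that $G\in\mathcal Q$, for then $G$ has a proper subgroup of finite index.

Call a nonempty set $A\subseteq W$ \emph{admissible} if it is an intersection
of halves. In particular, $W$ is admissible. Let $X[A]$ be the union of the
triangles with a vertex in $A$; this is connected. For $S\subseteq B$, let
$Y[S]$ be the graph consisting of all the vertices $\sigma$ and all the edges
from $\sigma$ to $(b,p)$ with $b\in S$.

We claim that $X[A]$ is locally convex when $A$ is admissible, and that $Y[S]$
is locally convex when $S\subseteq\partial D$ for a half $D$. Consider a vertex
of one of these subcomplexes. We must show that an embedded path in its link in
$X$, which meets its link in the subcomplex exactly in the two endpoints, has
length at least $\pi$.

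At a node of $A$ the two links coincide. At $(b,p)$ the smaller link is an
induced subgraph of $K_{3,m}$, so the path has at least two edges, each of
length $\pi/2$. At $\sigma$ we need the path to have at least seven edges. For
$Y[S]$ this follows from the definition of a half.

For $X[A]$, the link at $\sigma$ consists of the edges of $\Gamma$ that meet
$A$. So the path starts and ends at blocks adjacent to $A$, and its nodes lie
outside $A$. Choose a half $D\supseteq A$ that omits the first node of the
path. Then the first block of the path is in $\partial D$. The last block is
adjacent to $D$, so the block following the last node outside $D$ is also in
$\partial D$. Hence the path has at least eight edges. This proves the claim.

A connected locally convex subcomplex is $\pi_1$-injective and has convex lifts
to the universal cover \cite[Proposition~II.4.14]{BH}. So the groups
$\pi_1X[A]$ are hyperbolic, and the fundamental group of any component of a
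locally convex subcomplex of $X[A]$ is quasiconvex in $\pi_1X[A]$.

We prove that $\pi_1X[A]\in\mathcal Q$ for every admissible $A$, by induction
on $|A|$. Suppose first that no two nodes of $A$ have a common neighbour. Then
$X[A]$ is a union of contractible stars meeting only in the vertices $\sigma$,
so its fundamental group is free.

Otherwise Lemma~\ref{l:template}(\ref{i:half}) gives a half $D$ for which
$A_1=A\cap D$ and $A_2=A\setminus D$ are both nonempty. These sets are
admissible, and
\[
X[A]=X[A_1]\cup X[A_2],\qquad X[A_1]\cap X[A_2]=Y[S],
\]
where $S\subseteq\partial D$ is the set of blocks adjacent to both $A_1$ and
$A_2$. By van Kampen's theorem, $\pi_1X[A]$ splits as a finite graph of groups.
The vertex groups are $\pi_1X[A_1]$ and $\pi_1X[A_2]$, and there is one
quasiconvex edge group for each component of $Y[S]$. Thus
$\pi_1X[A]\in\mathcal Q$. Taking $A=W$ gives $G\in\mathcal Q$.
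\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $k=|W|/3$. Then $k=|B_i|$ for each $i$, and $k\geq2$ is an absolute
constant. Let $\widetilde X$ be a connected cover of $X$ of finite degree
$d\geq2$, and let $\widetilde W$ be the preimage of $W$. Let $T$ be the space
of functions from $\widetilde W$ to a large finite field, so that
$\dim T=3kd$.

Fix a point $p\in P_i$. There are $kd$ lifts of the vertices $(b,p)$ with
$b\in B_i$. Each has three neighbours in $\widetilde W$, and these triples
partition $\widetilde W$. Let $M_p\subseteq T$ consist of the functions that
are constant on each triple. Then $\dim M_p=kd$.

The cone belonging to a cell $\sigma$ is simply connected, so it lifts to $d$
disjoint cones. Their nodes partition $\widetilde W$ into $d$ parts. Let
$C_\sigma$ be the $d$-dimensional space of functions that are constant on each
part. For $p\in\sigma$, the triples defining $M_p$ are the neighbourhoods of
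the blocks of one colour in these $d$ copies of $\Gamma$. So
Lemma~\ref{l:template}(\ref{i:conn}) gives
\begin{equation}\label{e:meet}
M_p\cap M_{p'}=C_\sigma\qquad\text{for all distinct $p,p'\in\sigma$.}
\end{equation}
The lifted cones of all the cells cover the connected complex $\widetilde X$,
and two of them that meet have a node in common. Hence
$\bigcap_\sigma C_\sigma$ consists of the constant functions.

By \eqref{e:meet}, each sum $M_p+M_{p'}$ with $p,p'$ of different types has
dimension $(2k-1)d$. Each sum $C_\sigma+C_{\sigma'}$ has dimension at most
$2d\leq(2k-1)d$. If the field is large enough, there is a subspace $U$ of
codimension $(2k-1)d$ in $T$ that meets all these sums trivially. Let $V=T/U$,
and let $N_p$ be the image of $M_p$ in $V$. It has codimension $a=(k-1)d$.

The projection is injective on $M_p+M_{p'}$. So for distinct $p,p'\in\sigma$,
the space $N_p\cap N_{p'}$ is the image of $C_\sigma$, and lies in $N_{p''}$
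for the third point $p''$ of $\sigma$. A vector in $\bigcap_pN_p$ has a
preimage in every $C_\sigma$. These preimages coincide, because
$U\cap(C_\sigma+C_{\sigma'})=0$. Therefore $\bigcap_pN_p$ is the image of the
constants, and has codimension $b=(2k-1)d-1$. Now
\[
\frac ba=2+\frac{d-1}{(k-1)d}\geq2+\frac1{2(k-1)},
\]
so Lemma~\ref{l:linear} proves the theorem with $\delta=1/(2k-2)$.
\end{proof}

The degree $d$ depends on $L$, but it affects only the implied constant. Our
$\delta$ is very small, and we have not tried to optimise it. A square with no
proper subsquare of order greater than $1$ is generated by three points, so its
exponent lies between $2+\delta$ and $3$. We cannot answer the following.

\begin{problem}
Is there a latin square $L$ of order at least $2$ with $\zeta^*(n,L)=o(n^3)$?
\end{problem}

For Steiner triple systems the analogous question has a positive answer. It
follows from \cite[Theorem~10.2]{Forb} that a system of order $n$ has
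$O(n^{3-1/226})$ subsystems of order $13$.

\section{Subsquares of a given order}\label{s:order}

For the lower bounds in Theorem~\ref{t:order} we give weights to the points of
a projective space. This is Wilson's technique, which was used in \cite{DL} to
build designs that need many generators.

Suppose that the points of $L$ are labelled with vectors spanning a finite
vector space of dimension $D$, and that in every cell any two of the labels
span a space containing the third. Let $N_p$ be the annihilator of the label of
$p$. Then Lemma~\ref{l:linear} gives $\zeta^*(n,L)=\Omega(n^D)$. We call such a
labelling a \emph{representation of rank $D$}.

\begin{lemma}\label{l:lower}
For every $m\geq2$, some latin square of order $m$ has a representation of rank
$\lfloor\log_3(m+1)\rfloor$, and some latin square of order $m$ has a
representation of rank $\kappa(m)$.
\end{lemma}

\begin{proof}
Put $D=\lfloor\log_3(m+1)\rfloor$ and $S=(3^D-1)/2$, so that
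$2S\leq m\leq6S+1\leq8S$. Choose $a\in\{2,4\}$ with $aS\leq m\leq2aS$. Since
$a\geq2$, every integer from $0$ to $aS$ can be written in base $3$ with $D$
digits from $\{0,\dots,a\}$. Hence
\[
m=\sum_{i=0}^{D-1}w_i3^i\qquad\text{with $a\leq w_i\leq2a$.}
\]
Give weight $w_i$ to the $3^i$ points of $\PG(D-1,3)$ whose last nonzero
coordinate is in position $i$. The total weight is $m$. On each projective
line, three of the four points have their last nonzero coordinate in the same
position. So the weights on the line are $w,w,w,u$, with $u\leq2w$.

Heinrich \cite{Hein} proved that for $1\leq u\leq2w$ there is a latin square of
order $3w+u$ with subsquares of orders $w,w,w,u$, no two of which share a row,
column or symbol. Every cell outside these four subsquares has its three points
in three different subsquares.

For each projective point of weight $w$, take $w$ rows, $w$ columns and $w$
symbols, label them with a vector representing that point, and put any latin
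square on them. For each projective line, add the cells of Heinrich's square
that lie outside its four subsquares. The result is a latin square of order
$m$. The labels in any cell represent either a single projective point or three
distinct collinear points, so we have a representation of rank $D$.

For the second statement, write $m$ as in \eqref{e:kappa}. Take $s$ points of
each type with label $\xi$ for every nonzero $\xi\in\F_2^K$, and $h$ points of
each type with label $0$. Put a latin square on the points labelled $0$. For
each $\xi\neq0$, extend it to a latin square on the points labelled $0$ or
$\xi$, which is possible because $h\leq s$. For distinct nonzero $\xi,\eta$,
put any latin square on the rows labelled $\xi$, the columns labelled $\eta$
and the symbols labelled $\xi+\eta$. This gives a latin square of order $m$. No
cell has exactly two labels equal to $0$, so the labels form a representation
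of rank $K$.
\end{proof}

For the upper bound we show that a subsquare can be enlarged quickly unless it
is surrounded by a binary projective space. This is a relative form of a known
property of Steiner triple systems, among which the projective systems need the
most generators; see \cite{NS}. We write $\langle\,\cdot\,\rangle$ for the
subsquare generated.

\begin{lemma}\label{l:dichotomy}
Let $H$ be a proper subsquare, of order $h$, in a latin square $L$ of order
$m$. Suppose that for $i=1,2,3$, adding any $i$ points to $H$ generates a
subsquare of order less than $10^{i/3}h$. Then $m=(2^K-1)s+h$ for some $K\geq1$
and $s\geq h$, and $L$ is generated by $H$ and $K$ further points.
\end{lemma}

\begin{proof}
For $x\notin H$, the order of $\langle H,x\rangle$ is less than $4h$, so no
subsquare lies strictly between $H$ and $\langle H,x\rangle$. The sets
$\langle H,x\rangle\setminus H$ therefore partition the points outside $H$.
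Call them \emph{classes}. Each class has equally many points of each type, and
this number, its \emph{size}, is at least $h$. Every subsquare containing $H$
is a union of $H$ and classes.

Let $A$ and $B$ be distinct classes. Since $H\cup A$ and $H\cup B$ are
subsquares, a cell meeting both $A$ and $B$ has its third point in a third
class. So $\langle H,A,B\rangle$ contains at least three classes. It contains
at most three, because $5>10^{2/3}$. Call them $A,B,C$. Any two of them
generate the third over $H$, so such triples form a Steiner triple system on
the set of classes.

A fixed row in $A$ matches the columns of $B$ injectively with symbols of $C$.
By symmetry, all classes have the same size $s$. The subsystems correspond to
the subsquares containing $H$. By the hypothesis for $i=3$, three classes that
do not form a triple generate at most eight classes, so they generate a Fano
plane. A Steiner triple system with this property is $\PG(K-1,2)$ for some $K$,
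by the Veblen--Young theorem. It has $2^K-1$ points and is generated by $K$ of
them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
The lower bound follows from Lemma~\ref{l:lower}. For the upper bound, let $L$
have order $m$, and start with a single cell, which is generated by two points.
For as long as possible, add $i\leq3$ points that multiply the order of the
current subsquare by at least $10^{i/3}$. If the process ends at order $h$,
then it has used at most $2+\theta\log_2h$ points.

Either we have reached $L$, in which case put $K=0$, or
Lemma~\ref{l:dichotomy} applies. In both cases $K$ more points generate $L$,
with $K\leq\kappa(m)$ and $2^Kh\leq m$. So $L$ is generated by at most
\[
g=2+\theta\log_2m+(1-\theta)\kappa(m)
\]
points. A subsquare is determined by any set that generates it, so
$\zeta(n,m)\leq(3n)^g$.
\end{proof}

\begin{corollary}\label{c:gap}
Put $\Delta(m)=\log_2m-\kappa(m)$. For every $m\geq2$,
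\[
(1-\theta)\Delta(m)-2\ \leq\ \log_2m-\psi(m)\ \leq\ \Delta(m).
\]
For all $m$ outside a set of density zero, $0.63<\psi(m)/\log_2m<0.952$.
\end{corollary}

\begin{proof}
The first statement is a rearrangement of Theorem~\ref{t:order}. For a given
$K$, the number of $m\leq M$ of the form \eqref{e:kappa} is $O(M^2/4^K)$. Hence
$\kappa(m)\leq(\frac12+o(1))\log_2m$ outside a set of density zero. It remains
to note that $\log_32>0.63$ and $(1+\theta)/2<0.952$.
\end{proof}

\begin{problem}
Is $\psi(m)=(1+o(1))\log_3m$ for all $m$ outside a set of density zero?
\end{problem}

\section{van Rees' conjecture}\label{s:vR}

Regard a latin square as the table of a quasigroup $Q$ with left translations
$L_x$. Its \emph{row group} is the group generated by the permutations
$L_x^{-1}L_y$. For $x\neq y$ these have no fixed points. If the square attains
van Rees' bound, then they also have order $3$ \cite[Theorem~1]{KW}. We finish
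with an analogue of Cauchy's theorem.

\begin{theorem}\label{t:cauchy}
Let $Q$ be a quasigroup of order $n$ whose row group $G$ is $p$-solvable, where
$p$ is a prime dividing $n$. Then some $L_x^{-1}L_y$ has order divisible by
$p$. In particular, a latin square that attains van Rees' bound and has a
solvable row group has order a power of $3$.
\end{theorem}

\begin{proof}
In the permutation module of $G$ in characteristic $p$, the constant vectors
lie in the submodule of vectors with sum zero. The quotient of this submodule
by the constants has Brauer character $g\mapsto\operatorname{fix}(g)-2$. By the
Fong--Swan theorem \cite[Theorem~38]{Serre}, every irreducible Brauer character
of a $p$-solvable group lifts to an ordinary character. So $G$ has a unitary
representation $\rho$ with
$\operatorname{tr}\rho(g)=\operatorname{fix}(g)-2$ whenever the order of $g$ is
prime to $p$.

Fix $a\in Q$ and put $A=\sum_x\rho(L_a^{-1}L_x)$. If every $L_x^{-1}L_y$ had
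order prime to $p$, then
\[
0\leq\operatorname{tr}A^*A=\sum_{x,y}\operatorname{tr}\rho(L_x^{-1}L_y)
=n(n-2)-2n(n-1)=-n^2,
\]
which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, The virtual Haken conjecture (with an appendix by
I.~Agol, D.~Groves and J.~Manning), \emph{Doc. Math.} \textbf{18} (2013),
1045--1087.

\bibitem{AO} G.~Arzhantseva and D.~Osajda, Graphical small cancellation groups
with the Haagerup property, preprint, 2014.

\bibitem{Bow} B.~H.~Bowditch, Cut points and canonical splittings of hyperbolic
groups, \emph{Acta Math.} \textbf{180} (1998), 145--186.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem{BCW} J.~Browning, P.~J.~Cameron and I.~M.~Wanless, Bounds on the
number of small Latin subsquares, \emph{J. Combin. Theory Ser. A} \textbf{124}
(2014), 41--56.

\bibitem{BSW} J.~Browning, D.~S.~Stones and I.~M.~Wanless, Bounds on the number
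of autotopisms and subsquares of a Latin square, \emph{Combinatorica}
\textbf{33} (2013), 11--22.

\bibitem{BVW} J.~M.~Browning, P.~Vojt\v{e}chovsk\'y and I.~M.~Wanless,
Overlapping latin subsquares and full products, \emph{Comment. Math. Univ.
Carolin.} \textbf{51} (2010), 175--184.

\bibitem{DSV} G.~Davidoff, P.~Sarnak and A.~Valette, \emph{Elementary Number
Theory, Group Theory, and Ramanujan Graphs}, Cambridge University Press, 2003.

\bibitem{DK} J.~D\'enes and A.~D.~Keedwell, \emph{Latin Squares and their
Applications}, Akad\'emiai Kiad\'o, 1974.

\bibitem{DL} P.~J.~Dukes and A.~C.~H.~Ling, Pairwise balanced designs with
prescribed minimum dimension, \emph{Discrete Comput. Geom.} \textbf{51} (2014),
485--494.

\bibitem{Evans} T.~Evans, Embedding incomplete latin squares, \emph{Amer. Math.
Monthly} \textbf{67} (1960), 958--961.

\bibitem{Hein} K.~Heinrich, Disjoint subquasigroups, \emph{Proc. London Math.
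Soc. (3)} \textbf{45} (1982), 547--563.

\bibitem{Forb} \emph{Independent sets in hypergraphs with forbidden
intersections and degree bounds}, arXiv:2612.37665.

\bibitem{KW} M.~Kinyon and I.~M.~Wanless, Loops with exponent three in all
isotopes, arXiv:1103.0054.

\bibitem{KT} A.~Kupavskii and N.~Terekhov, Almost entropic matroids and
$(k,L)$-systems, arXiv:2610.27892.

\bibitem{NS} Z.~L.~Nagy and L.~Szemer\'edi, Steiner triple systems and
spreading sets in projective spaces, arXiv:2103.00922.

\bibitem{vR} G.~H.~J.~van Rees, Subsquares and transversals in latin squares,
\emph{Ars Combin.} \textbf{29B} (1990), 193--204.

\bibitem{Serre} J.-P.~Serre, \emph{Linear Representations of Finite Groups},
Springer, 1977.

\bibitem{Wise} D.~T.~Wise, \emph{The Structure of Groups with a Quasiconvex
Hierarchy}, Annals of Mathematics Studies 209, Princeton University Press,
2021.

\end{thebibliography}

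\end{document}
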